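\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\var}{\operatorname{var}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\ser}[1]{\langle #1\rangle}

\begin{document}

\title[Thermodynamic formalism and almost isomorphism]
{Thermodynamic formalism is a complete invariant of almost isomorphism of countable state Markov shifts}
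\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle, Buzzi and G\'omez showed that an almost isomorphism of countable state Markov shifts identifies the thermodynamic formalisms of their bounded relatively regular potentials. We remove the boundedness assumption, and we prove the converse: shifts with isomorphic thermodynamic formalisms are almost isomorphic. The proof classifies all irreducible Markov shifts of finite entropy, with a Markov potential, up to almost isomorphism, by counts of periodic orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed graph with countably many vertices defines a {\em countable state Markov shift}: the space of bi-infinite sequences of vertices which follow edges of the graph, acted on by the left shift. One letter, such as $S$, will stand for the space and for the map. The {\em entropy} $h(S)$ is the supremum of the entropies $h(\mu)$ of the invariant Borel probabilities.

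STANDING CONVENTION: every Markov shift below is irreducible, and $0<h(S)<\infty$. (The lower bound only excludes a single periodic orbit.)

{\em Almost isomorphism} was introduced by Boyle, Buzzi and G\'omez \cite{BBG1}, who proved that entropy and period classify the strongly positive recurrent (SPR) shifts for this relation. In \cite[Theorem 2.6]{BBG2} they showed that an almost isomorphism identifies the thermodynamic formalisms of the bounded {\em relatively regular} potentials, whose variations are controlled only between occurrences of certain words. That theorem leaves two questions. Is boundedness needed? And can two shifts have the same thermodynamic formalism without being almost isomorphic?

The answer to both is no. We first extend the theorem to all two-sided potentials with eventually summable variations and finite pressure, with no bound from above or below. This also settles two questions of \cite{BBG2} about weak equilibrium measures. For potentials which are regular everywhere and bounded above, the existence and uniqueness theory is due to Sarig \cite{Sa}, Buzzi and Sarig \cite{BS} and Daon \cite{Da}.

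Our main result is the converse. If some linear bijection between the spaces of bounded potentials of two shifts preserves pressure, then the shifts are almost isomorphic. The bijection is not assumed to come from a map of points. Moreover, both conditions are equivalent to a pair of inequalities between numbers of periodic orbits, and the equivalence persists when a Markov potential is to be carried to a prescribed one. No recurrence assumption is made.

Thus we obtain a classification up to almost isomorphism beyond the SPR case of \cite{BBG1}. For the coarser relation of almost Borel isomorphism, Markov shifts were classified by Hochman \cite{Ho} and by Boyle and Buzzi \cite{BB}. The problem with a Markov potential is that of magic word isomorphism of Markov chains, studied by Mouat and Tuncel \cite{MT} and G\'omez \cite{Go}. Complete invariants for finite state chains were conjectured in \cite[Section 9]{Bo}. We do not address that conjecture, but we show that its invariants are insufficient for countably many states.

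Section \ref{sec:statement} contains the definitions and the two theorems, and Section \ref{sec:loops} the basic estimates. The extension to unbounded potentials is proved in Sections \ref{sec:exist} and \ref{sec:corr}. In Section \ref{sec:class} we build an almost isomorphism from orbit counts, and in Section \ref{sec:recon} we recover the orbit counts from the pressure. Section \ref{sec:ex} gives examples.

\section{Statement of results}\label{sec:statement}

For an $S$-word $W$ put $[W]=\{x:x[0,|W|-1]=W\}$. If $\cW$ is a nonempty set of $S$-words, $S_\cW$ consists of the points in which the positions of $\cW$-words are unbounded in both directions. We write $S_W$ for $S_{\{W\}}$, and $S_nf$ for a Birkhoff sum.

An $S$-word $K$ is {\em magic} for a one-block code $\varphi:R\to S$ if $S_K\subset\varphi(R)$ and there is an integer $i_0$ such that, for every word $KCK$, all points $x\in\varphi^{-1}[KCK]$ have the same block $x[i_0,i_0+|KC|-1]$. An {\em almost isomorphism} of $S$ and $T$ consists of a Markov shift $R$ and injective one-block codes $\varphi:R\to S$, $\psi:R\to T$ with magic words \cite{BBG1}. We write $\gamma$ for $\psi\varphi^{-1}$ and for its action on functions and measures.

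\begin{definition}
For $f:S_\cW\to\R$ and $n\ge1$, let $\var_nf$ be the supremum of $|f(x)-f(y)|$ over the pairs $x,y$ such that, for some $i,j\ge n$, we have $x[-i,j]=y[-i,j]$, the block $x[-i,-1]$ begins with a $\cW$-word, and $x[1,j]$ ends with a $\cW$-word. For $p\ge0$, let $\cE_p(S,\cW)$ be the set of Borel $f$ with $\sum_nn^p\var_nf<\infty$, and let $\cE_p(S)=\bigcup_\cW\cE_p(S,\cW)$.
\end{definition}

These are the functions with eventually $p$-summable variations of \cite{BBG2}, except that we ignore their values off $S_\cW$. Two functions are {\em somewhere equivalent} (s.e.) if they agree on some $S_W$. If $W'$ contains a word of $\cW$, restriction maps $\cE_p(S,\cW)$ into $\cE_p(S,W')$. So $\cE_p(S)$ is a vector space mod s.e.

A periodic orbit $q$ is {\em through} $W$ if it meets $[W]$. We write $|q|$ for its least period and $f(q)=\sum_{x\in q}f(x)$. A {\em $W$-loop} is a nonempty word $u$ such that $uW$ is an $S$-word beginning with $W$. It defines a periodic point $u^\infty\in[W]$, and we put $f(u)=S_{|u|}f(u^\infty)$. We write $f\approx g$ if $f$ and $g$ have equal sums on all periodic orbits through some word. This relation includes s.e.\ equivalence and cohomology.

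Let $f\in\cE_0(S,\cW)$. A word $M$ is a {\em junction of depth $j$} if it has a subword of length at least $2j$ which begins and ends with the same $W\in\cW$, where $|W|\le j$. For a junction $M$, the {\em local partition function} and the {\em pressure} are
\[
Z_n(f,M)=\sum_{M\text{-loops }u,\ |u|=n}e^{f(u)},\qquad P(f)=\limsup_{n\to\infty}\frac1n\log Z_n(f,M).
\]
We call $f$ {\em positive recurrent} if $P(f)<\infty$ and
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}Z_n(f,M)e^{-nP(f)}>0 .
\]
Neither notion depends on $M$ (Lemma \ref{lem:order}), and $P(f)$ is the variational pressure on $S_\cW$ (Proposition \ref{prop:exist}).

\begin{definition}
Let $\mu$ be an invariant probability on $S_\cW$, and let $I_\mu(x)=-\log\mu(x_0\mid x_1,x_2,\dots)$. It is an {\em equilibrium measure} of $f$ if $f\in L^1(\mu)$ and $h(\mu)+\int f\,d\mu=P(f)$. It is a {\em weak equilibrium measure} if, for some measurable real function $\chi$, the function $I_\mu+f+\chi\circ S-\chi$ is integrable with integral $P(f)$.
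\end{definition}

\begin{theorem}\label{thm:forward}
\begin{enumerate}
\item Let $f\in\cE_0(S,\cW)$ have finite pressure. Then $f$ has a weak equilibrium measure if and only if it is positive recurrent. This measure $\mu_f$ is unique, ergodic and fully supported. It is an equilibrium measure exactly when $f\in L^1(\mu_f)$, and no other measure on $S_\cW$ is one.
\item For every $p\ge0$, an almost isomorphism of $S$ and $T$ induces a linear mod-s.e.\ bijection $\gamma:\cE_p(S)\to\cE_p(T)$. It preserves boundedness, the relation $\approx$, pressure and positive recurrence, and $\gamma\mu_f=\mu_{\gamma f}$ for positive recurrent $f$.
\end{enumerate}
\end{theorem}

A relatively regular function in the sense of \cite{BBG2} lies in $\cE_1(S,\cW)$, or lies in $\cE_0(S,\cW)$ and depends only on the future. It is positive recurrent, and its equilibrium measures are assumed to live on $S_\cW$. So Theorem \ref{thm:forward} applies to all of these functions, bounded or not.

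\begin{definition}
Fix $p\ge0$. The {\em thermodynamic formalism} of $S$ is the vector space $\cT_p(S)$ of bounded functions in $\cE_p(S)$ modulo $\approx$, together with the function $P:\cT_p(S)\to\R$.
\end{definition}

A {\em Markov potential} is a real function of $(x_0,x_1)$. Any function of finitely many coordinates becomes one in a higher block presentation. For a Markov potential $f$, let $O_{n,r}(f,W)$ be the number of periodic orbits $q$ through $W$ with $|q|=n$ and $f(q)=r$. Here is our main result.

\begin{theorem}\label{thm:main}
Fix $p\ge0$, and let $f$ and $g$ be bounded Markov potentials on Markov shifts $S$ and $T$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an almost isomorphism of $S$ and $T$ with $\gamma f\approx g$.
\item[(b)] There is a linear bijection $\Gamma:\cT_p(S)\to\cT_p(T)$ with $P\circ\Gamma=P$ and $\Gamma f=g$.
\item[(c)] There are $S$-words $W,W'$ and $T$-words $V,V'$ such that, for all $n$ and $r$,
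\[
O_{n,r}(f,W)\le O_{n,r}(g,V')\quad\text{and}\quad O_{n,r}(g,V)\le O_{n,r}(f,W').
\]
\end{enumerate}
Conditions {\rm(a)} and {\rm(c)} are equivalent for unbounded Markov potentials as well.
\end{theorem}

For $f=g=0$, the theorem says that {\em two Markov shifts are almost isomorphic if and only if their thermodynamic formalisms are isomorphic}. It becomes false if $f$ and $g$ are allowed to be H\"older, and $\Gamma$ itself need not be induced by an almost isomorphism (Example \ref{ex:flip}).

Propositions \ref{prop:exist} and \ref{prop:corr} give Theorem \ref{thm:forward}, and show that (a) implies (b) and (c). Proposition \ref{prop:class} shows that (c) implies (a), and Proposition \ref{prop:recon} that (b) implies (c).

\section{Loops}\label{sec:loops}

For any word $M$, the $M$-loops and the empty word form the free monoid $\cL_M^*$ on the set $\cL_M$ of {\em first return loops}, those $u$ for which $M$ occurs exactly twice in $uM$. Every word occurs in some $M$-loop, and $\cL_M$ has at least two elements. There are at most $e^{nh(S)}$ $M$-loops of length $n$, since they can be concatenated freely.

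\begin{lem}
Let $f\in\cE_0(S,\cW)$, let $M$ be a junction of depth $j$, and put $\tau=\tau_j(f)=2\sum_{k\ge j}\var_kf$. There is an integer $a$ such that, for all $M$-loops $u,u_1,\dots,u_r$,
\begin{gather}
|S_{|u|}f(S^ax)-f(u)|\le\tau\qquad(x\in[uM]\cap S_\cW),\label{eq:dist}\\
|f(u_1\cdots u_r)-f(u_1)-\dots-f(u_r)|\le r\tau.\label{eq:add}
\end{gather}
\end{lem}

\begin{proof}
Let the subword in the definition of a junction occupy the positions $[b,b']$ of $M$, and put $a=b+j$. The points $x$ and $u^\infty$ agree on $[b,|u|+b']$, and this block begins and ends with $W$. Seen from position $a+k$, where $0\le k<|u|$, it extends $j+k$ places to the left and at least $j+|u|-1-k$ to the right. Summing the corresponding variations gives \eqref{eq:dist}. Applying \eqref{eq:dist} to each $u_i$ inside $(u_1\cdots u_r)^\infty$ gives \eqref{eq:add}.
\end{proof}

\begin{lem}\label{lem:order}
Pressure and positive recurrence do not depend on the junction, and they are invariant under $\approx$. For $f\in\cE_0(S,W)$ the following are equivalent:
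\begin{enumerate}
\item $f(q)\ge0$ for all periodic orbits $q$ through $W$;
\item the same holds for the orbits through some word containing $W$;
\item $\sup_{t\ge0}P(-tf)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Given junctions $M,M'$, choose an $M$-loop $v$ containing $M'$. Rotating each $uv$ to start at that occurrence of $M'$, we get from \eqref{eq:add}
\[
Z_{n+|v|}(f,M')\ge e^{f(v)-2\tau}Z_n(f,M).
\]
This and the symmetric inequality prove independence of $M$. For invariance under $\approx$, use a common junction containing the word in the definition of $\approx$.

Clearly (1) implies (2), and (2) gives $P(-tf)\le h(S)$ for $t\ge0$. If $q$ is through $W$, a junction occurring in $q$ shows that $P(-tf)\ge-tf(q)/|q|$. So (3) implies (1).
\end{proof}

We write $f\succeq0$ when these conditions hold, and $f\succeq g$ when $f-g\succeq0$. In particular, if $f,g\in\cE_0(S,W)$ and $f\approx g$, then $f(q)=g(q)$ for every $q$ through $W$.

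\section{Existence and uniqueness}\label{sec:exist}

Below, $\asymp$ means that a ratio is bounded above and below by positive constants.

\begin{prop}\label{prop:exist}
Let $f\in\cE_0(S,\cW)$ have finite pressure, and let $M$ be a junction. Then Theorem \ref{thm:forward}(1) holds, and $P(f)$ is the supremum of $h(\mu)+\int f\,d\mu$ over the invariant probabilities on $S_\cW$ for which $f$ is integrable. If $f$ is positive recurrent, then for all $M$-loops $u$
\begin{equation}\label{eq:gibbs}
\mu_f[uM]\asymp e^{f(u)-|u|P(f)},
\end{equation}
and $\mu_f$ is the only ergodic measure charging $[M]$ which satisfies the upper bound in \eqref{eq:gibbs}.
\end{prop}

The proof combines inducing, as in \cite{BS}, with Bowen's construction of Gibbs measures \cite{Bow}; see \cite{IY} for countable alphabets. We also use an observation of Ledrappier (compare \cite[Lemma 4.8]{BBG2}). Suppose that two functions on an ergodic system differ by a measurable coboundary, that one is integrable, and that the other has integrable positive part. Then their integrals agree. Indeed, the Birkhoff averages converge to the two integrals, and their difference tends to zero in measure.

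\begin{proof}
Subtract a constant so that $P(f)=0$. Replacing $f$ by $f\circ S^a$ changes neither periodic sums nor (weak) equilibrium measures, so we may use \eqref{eq:dist} with $a=0$. Put $\cL=\cL_M$. The first return map to $[M]\cap S_M$ is the full shift $\sigma$ on $\cL^\Z$. Write its points as $(\ell_i)$, and put $r_k=|\ell_0\cdots\ell_{k-1}|$.

{\em Step 1: a Gibbs measure for $\sigma$.} Let $\Lambda_k=\sum_{u\in\cL^k}e^{f(u)}$. If $\Lambda_k>e^\tau$, then $\sum e^{f(u)-\tau-s|u|}>1$ for some $s>0$, the sum being over a finite subset of $\cL^k$. Concatenating these loops and using \eqref{eq:add} gives $\sum_nZ_n(f,M)e^{-sn}=\infty$, contrary to $P(f)=0$. So $\Lambda_k\le e^\tau$. Also $\Lambda_{k+l}\asymp\Lambda_k\Lambda_l$, whence $\Lambda_k\asymp e^{-k\rho}$ for some $\rho\ge0$.

Give $v\in\cL^N$ the probability $e^{f(v)}/\Lambda_N$. By \eqref{eq:add}, a block $u\in\cL^k$ then has probability $\asymp e^{f(u)+k\rho}$ at every position. These bounds give tightness. Averaging over positions and passing to a limit, we obtain a $\sigma$-invariant probability $\nu$ with
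\[
\nu[u]\asymp e^{f(u)+k\rho}\qquad(u\in\cL^k,\ k\ge1).
\]
It is ergodic, since $\nu(A\cap\sigma^{-n}B)\asymp\nu(A)\nu(B)$ for cylinders $A,B$ and large $n$.

Now $Z_n(f,M)\asymp\sum_ke^{-k\rho}\nu(r_k=n)$. If $\rho>0$, this is summable in $n$. If $\rho=0$, the ergodic theorem gives
\[
\frac1N\sum_{n\le N}Z_n(f,M)\asymp\int\frac{\#\{k\ge1:r_k\le N\}}N\,d\nu\longrightarrow\Big(\int r_1\,d\nu\Big)^{-1}.
\]
So $f$ is positive recurrent if and only if $\rho=0$ and $\int r_1\,d\nu<\infty$. In that case $\nu$ is induced by an ergodic $S$-invariant probability $\mu^M$. This measure satisfies \eqref{eq:gibbs}, so it has full support. An ergodic measure charging $[M]$ and satisfying the upper bound in \eqref{eq:gibbs} induces a measure absolutely continuous with respect to $\nu$, so it equals $\mu^M$.

{\em Step 2: an inequality.} Let $\mu$ be ergodic with $\mu[M]>0$, and let $\bar\mu$ be the induced probability. Let $\Psi$ be the sum of $I_\mu+f$ up to the first return to $[M]$, and let $\Psi_k$ be its Birkhoff sums for $\sigma$. By the chain rule, $\exp(-S_nI_\mu)$ is the conditional probability of $x[0,n-1]$ given $x[n,\infty)$. Hence $S_{r_k}I_\mu=-\log\bar\mu(\ell_0\cdots\ell_{k-1}\mid\ell_k,\ell_{k+1},\dots)$ on $[M]$, and, uniformly in $k$,
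\begin{equation}\label{eq:psi}
\Psi_k=\log\frac{\nu[\ell_0\cdots\ell_{k-1}]}{\bar\mu(\ell_0\cdots\ell_{k-1}\mid\ell_k,\ell_{k+1},\dots)}-k\rho+O(1).
\end{equation}
The quotient has $\bar\mu$-integral at most $1$, so $\Psi^+$ is integrable.

Suppose that $I_\mu+f+\chi\circ S-\chi$ is integrable, with integral $\pi$. Kac's formula and Ledrappier's observation give $\int\Psi\,d\bar\mu=\pi/\mu[M]$. Let $D_k\ge0$ be the relative entropy of $\bar\mu$ with respect to $\nu$ on $\cL^k$. Integrating \eqref{eq:psi} and using convexity of relative entropy, we get
\[
k\pi/\mu[M]\le-D_k-k\rho+O(1).
\]
Thus $\pi\le0$. If $\pi=0$, then $\rho=0$ and $D_k$ is bounded. The densities of $\bar\mu$ with respect to $\nu$ on $\cL^k$ are then uniformly integrable, so $\bar\mu=\nu$ by ergodicity. Kac's formula gives $\int r_1\,d\nu<\infty$. So $f$ is positive recurrent and $\mu=\mu^M$.

{\em Step 3: weak equilibrium measures.} Suppose that $f$ is positive recurrent and $\mu=\mu^M$. Since $\nu[uv]\asymp\nu[u]\nu[v]$, the sums \eqref{eq:psi} are uniformly bounded. So $\Psi$ is bounded and has integral zero. The function equal to $\Psi$ on $[M]$ and to $0$ elsewhere has the same sums as $I_\mu+f$ between visits to $[M]$, so the two differ by a coboundary. Hence $\mu^M$ is a weak equilibrium measure.

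Conversely, let $\mu$ be a weak equilibrium measure. Invariant sets are measurable mod $\mu$ with respect to $x_1,x_2,\dots$, so $I_\mu$ is also the information function of almost every ergodic component. Each component charges some junction $M'$. By Step 2, almost every component has $\pi=0$. Therefore $f$ is positive recurrent and the component is $\mu^{M'}$. Having full support, it charges $[M]$, so it equals $\mu^M$. Thus $\mu=\mu^M$.

{\em Step 4: equilibrium measures.} For $\mu$ as in Step 2, the partition according to $\ell_0$ has finite entropy, because $r_1$ is integrable and there are at most $e^{nh(S)}$ loops of length $n$. So $\int S_{r_1}I_\mu\,d\bar\mu=h(\bar\mu)$, and the formulas of Kac and Abramov give $\int I_\mu\,d\mu=h(\mu)$. By ergodic decomposition this holds for all invariant $\mu$ on $S_\cW$. Consequently, if $f\in L^1(\mu)$, then $h(\mu)+\int f\,d\mu\le0$, with equality exactly when $\mu$ is a weak equilibrium measure.

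Finally, concatenate independent $M$-loops of length $n$, chosen with probabilities $e^{f(u)}/Z_n(f,M)$, and average over $n$ shifts. The resulting measure has compact support in $S_M$, where $f$ is continuous. By \eqref{eq:dist}, it satisfies $h(\mu)+\int f\,d\mu\ge(\log Z_n(f,M)-\tau)/n$. So the supremum is $0$.
\end{proof}

\begin{remark}
In \cite[Remarks 4.5 and 5.3]{BBG2} it is asked whether a weak equilibrium measure forces positive recurrence, and whether it has full support when $f$ is H\"older. The pressure used there is a supremum over all measures on $S$, so it is at least $P(f)$. By Step 2, a weak equilibrium measure in that sense which lives on $S_\cW$ is one in ours, and both answers are yes. For H\"older $f$ one takes $\cW$ to be the alphabet, so that $S_\cW=S$. In general nothing can be said off $S_\cW$, where $f$ is arbitrary.
\end{remark}

\section{Correspondence}\label{sec:corr}

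\begin{prop}\label{prop:corr}
Theorem \ref{thm:forward}(2) holds. In Theorem \ref{thm:main}, condition {\rm(a)} implies {\rm(c)}, and it implies {\rm(b)} when $f$ and $g$ are bounded.
\end{prop}

The bijection of the spaces $\cE_p$ is already in \cite[Proposition 5.2]{BBG2}. It follows, with the other assertions, from the next lemma.

\begin{lem}\label{lem:decode}
Let $\varphi:R\to S$ be an injective one-block code with a magic word $K$, and let $\tilde M$ be an $R$-word. There are an $S$-word $M$ containing $K$ and an integer $b$, with $0\le b\le|M|-|\tilde M|$, such that $R^b\varphi^{-1}[M]\subset[\tilde M]$. Moreover, there is a length preserving homomorphism $u\mapsto\tilde u$ from $M$-loops to $\tilde M$-loops such that $R^b\varphi^{-1}[uM]\subset[\tilde u\tilde M]$.
\end{lem}

\begin{proof}
Choose $x\in[\tilde M]$ with $\varphi x\in S_K$. Let $M=KCK=(\varphi x)[-b,b']$, with $b,b'$ so large that the block of $x$ determined by $M$ covers $[0,|\tilde M|-1]$. The word $uM$ also has the form $KC'K$, and it determines a block which is longer by $|u|$. This defines $\tilde u$, and the remaining claims are immediate.
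\end{proof}

\begin{proof}[Proof of \ref{prop:corr}]
For Theorem \ref{thm:forward}(2) it suffices to treat one code $\varphi:R\to S$. Every $S$-word $W$ occurs in $S_K$, so it is the image of an $R$-word $\tilde W$. Then $\varphi R_{\tilde W}\subset S_W$, and $f\in\cE_p(S,W)$ gives $f\circ\varphi\in\cE_p(R,\tilde W)$. Conversely, let $\tilde f\in\cE_p(R,\tilde M)$ and take $M$ from the lemma. Then $\varphi^{-1}$ maps $S_M$ into $R_{\tilde M}$, and
\[
\var_n(\tilde f\circ\varphi^{-1})\le\var_{\max(1,n-|M|)}\tilde f .
\]
So $f\mapsto f\circ\varphi$ is a linear mod-s.e.\ bijection which respects boundedness and $\approx$.

Now let $\tilde M$ be a junction for $\tilde W$, and take $M$ from the lemma. Then $\varphi\tilde M$ and $M$ are junctions for $W$. By injectivity,
\[
Z_n(f,M)\le Z_n(f\circ\varphi,\tilde M)\le Z_n(f,\varphi\tilde M).
\]
So pressure and positive recurrence are preserved. In the positive recurrent case, $\varphi\mu_{f\circ\varphi}$ is ergodic and charges $[M]$, and
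\[
(\varphi\mu_{f\circ\varphi})[uM]\le\mu_{f\circ\varphi}[\tilde u\tilde M]\le Ce^{f(u)-|u|P(f)}.
\]
By Proposition \ref{prop:exist}, this measure is $\mu_f$.

It follows that (a) implies (b). Under (a), the functions $f\circ\varphi$ and $g\circ\psi$ have the same sums on the orbits through some $R$-word $\tilde M$. With $M$ from the lemma, $\gamma$ injects the orbits through $M$ into those through $\psi\tilde M$, preserving periods and sums. This and the symmetric statement give (c).
\end{proof}

\begin{remark}
By Proposition \ref{prop:exist}, two positive recurrent potentials of pressure zero have the same measure $\mu_f$ if and only if they are related by $\approx$. (For necessity, apply \eqref{eq:gibbs} to the powers of a loop.) Take for $f$ and $g$ the logarithms of the transition probabilities of positive recurrent Markov chains. Then (a) says that some almost isomorphism carries one stationary chain to the other, and Theorem \ref{thm:main} classifies such chains.
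\end{remark}

\section{Classification}\label{sec:class}

\begin{prop}\label{prop:class}
For arbitrary Markov potentials $f$ and $g$, condition {\rm(c)} of Theorem \ref{thm:main} implies condition {\rm(a)}.
\end{prop}

Comparing loop systems through the product formula for their zeta functions is an idea of \cite{BBG1}. Markers and generating series are standard tools for finitary codes; see \cite{MT,Go}. The step which replaces the SPR hypothesis is Lemma \ref{lem:key}.

We may replace $W'$ and $V'$ in (c) by their first symbols $v$ and $v'$. Let $\cL$ and $\cL'$ be the sets of first return loops at $v$ and $v'$, and regard them as alphabets. The {\em weight} $w(u)=(|u|,f(u))\in\Z\times\R$ is additive on $\cL^*$. Weights on $\cL'^*$ are defined with $g$, and every notion below has its counterpart for $T$.

For a set $\mathcal D$ of words put $\ser{\mathcal D}=\sum_{u\in\mathcal D}X^{w(u)}$. This is a formal series with finitely many terms of each length. Inequalities between series are meant coefficientwise. Put $A=\ser{\cL^*}$ and $B=\ser{\cL'^*}$. The series of a free monoid is the product of $(1-X^{w(u)})^{-1}$ over its primitive cyclic words $u$. Thus $A$ is this product over the periodic orbits through $v$.

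A nonempty set $\cM$ of nonempty $\cL$-words is a {\em marker set} if two distinct occurrences of its elements in an $\cL$-word never share a letter. A {\em marker} is a word $U$ for which $\{U\}$ is a marker set. Let $\cF(\cdot)$ denote the set of $\cL$-words, including the empty one, which contain none of the indicated words. For a marker set put $\cC(\cM)=\cM\cF(\cM)$. Cutting a word at the start of each occurrence of an element of $\cM$ shows that $\cC(\cM)$ freely generates the monoid consisting of $\cM\cL^*$ and the empty word, and that
\begin{equation}\label{eq:marker}
\ser{\cC(\cM)^*}=1+\ser\cM A,\qquad A=\ser{\cF(\cM)}\,(1+\ser\cM A).
\end{equation}
The primitive cyclic words over $\cC(\cM)$ correspond to the periodic orbits whose $\cL$-sequence contains an element of $\cM$.

\begin{lem}\label{lem:build}
If marker sets $\cM\subset\cL^*$ and $\cM'\subset\cL'^*$ satisfy $\ser\cM A=\ser{\cM'}B$, then {\rm(a)} holds.
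\end{lem}

\begin{proof}
By \eqref{eq:marker}, $\ser{\cC(\cM)}=\ser{\cC(\cM')}$. So there is a weight preserving bijection $c\mapsto c'$ from $\cC(\cM)$ to $\cC(\cM')$. Let $R$ have the vertices $(c,i)$, $0\le i<|c|$, with edges from $(c,i)$ to $(c,i+1)$ and from $(c,|c|-1)$ to every $(\hat c,0)$. Let $\varphi$ and $\psi$ send $(c,i)$ to the symbols in position $i$ of the $S$-word $c$ and the $T$-word $c'$.

The visits to $v$ and the occurrences of $\cM$ in $\varphi x$ determine $x$. So $\varphi$ is injective, and $R$ has finite entropy. For $U\in\cM$, the $S$-word $Uv$ is magic, with $i_0=0$. The same applies to $\psi$. Finally, $f\circ\varphi$ and $g\circ\psi$ have equal sums on every periodic orbit of $R$.
\end{proof}

To produce marker sets we use a classical construction \cite{Gi}. Fix distinct letters $\alpha,\beta\in\cL$. Given $Y\in\cL^*$, let $N$ exceed its number of letters by at least $4$, and put
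\[
U_i=\alpha^N\beta\,Y\pi_i\,\beta,\qquad(\pi_1,\pi_2,\pi_3)=(\alpha\beta\beta,\ \beta\alpha\beta,\ \beta\beta\alpha).
\]
These words end in $\beta$ and contain $\alpha^N$ only at the start. So they form a marker set of three words of equal weight, which we call a {\em triple over $Y$}. Replacing every $U_1$ and $U_2$ in a word by $U_3$ creates no new occurrences. Hence $\cF(U_1,U_2)$ contains a word of every weight in $\Sigma=w(\cL^*)$.

Let $G$ be the group generated by $\Sigma$. A property holds for {\em all large $k$} if it holds on some set $k_0+\Sigma$ with $k_0\in G$. The intersection of two such sets contains a third. Call a series $F$ with nonnegative integer coefficients {\em thin for $S$} if $X^kF\le\ser{\cF(Y)}$ for some $k\in G$ and some nonempty $Y\in\cL^*$.

\begin{lem}\label{lem:thin}
A product of two thin series is thin. If $F\ne0$ is thin, then for all large $k$ the series $X^kF$ is the series of a marker set.
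\end{lem}

\begin{proof}
One word $Y$ can serve for two thin series. Take a triple over $Y$. The map $(u,u')\mapsto uU_3u'$ injects $\cF(Y)^2$ into $\cF(U_1)$, which proves the first claim.

Given $s\in\Sigma$, choose $y\in\cF(U_1,U_2)$ of weight $s$, and consider the words
\begin{equation}\label{eq:words}
U_1\,u\,U_3\,y\,U_2\qquad(u\in\cF(Y)).
\end{equation}
In each of them, $U_1$ and $U_2$ occur only where displayed, so they form a marker set. Its series is $X^{s+3w(U_1)}\ser{\cF(Y)}$. Every nonempty subset of a marker set is again one, and the second claim follows.
\end{proof}

We now use (c). Fix a triple over a loop containing the $S$-word $W$, and call a marker {\em admissible} if it contains the first word $U_1$ of this triple. Taking $u$ empty in \eqref{eq:words} shows that all large $k$ are weights of admissible markers. Define admissible markers for $T$ in the same way, using $V$.

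Let $U$ and $U'$ be admissible for $S$ and $T$, with weights $m$ and $m'$. Put
\[
C=1+X^mA,\qquad D=1+X^{m'}B,\qquad\eta=B/C,\qquad\eta'=A/D .
\]
By \eqref{eq:marker}, $C$ is the product of $(1-X^{w(q)})^{-1}$ over a set of orbits through $W$. By (c), all its factors occur in the product for $B$, with at least the same multiplicity. So $\eta$ has integer coefficients and $\eta\ge1$. Likewise $\eta'\ge1$. In particular $X^mA\le B$ and $X^{m'}B\le A$. With $\Sigma'=w(\cL'^*)$, this gives $m+\Sigma\subset\Sigma'$ and $m'+\Sigma'\subset\Sigma$. Thus the group $G$ and the meaning of ``large'' are the same for $S$ and $T$.

\begin{lem}\label{lem:key}
If $m'\in m+\Sigma$, then $\eta$ and $\eta'$ are both thin for $S$.
\end{lem}

\begin{proof}
The set $\cF(U)\supset\cF(U_1)$ has words of every weight in $\Sigma$. So some $y\in\cC(U)$ has weight $m'$. Put $E=1+X^{m'}C$. Apply \eqref{eq:marker} to the alphabet $\cC(U)$ and the one-letter marker $y$. This gives
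\[
C/E=\ser{(\cC(U)\setminus\{y\})^*}\ge1,\qquad A/E=\ser{\cF(U)\,(\cC(U)\setminus\{y\})^*}.
\]
A word containing $yU$ has $y$ among its pieces when it is cut at the occurrences of $U$. Therefore $A/E\le\ser{\cF(yU)}$, and $A/E$ is thin.

On the other hand, $D=1+X^{m'}\eta C=E+X^{m'}(\eta-1)C$. Hence
\[
\frac AE=\eta'\,\frac DE=\eta'\Big(1+X^{m'}(\eta-1)\frac CE\Big)\ \ge\ \eta'+X^{m'}(\eta-1).
\]
So $\eta'$ is thin, and $X^{m'}\eta\le(1+X^{m'})A/E$. Since $1+X^{m'}\le\ser{\cF(yU)}$, Lemma \ref{lem:thin} shows that $\eta$ is thin.
\end{proof}

\begin{proof}[Proof of \ref{prop:class}]
The series $\eta$ depends only on $U$, and for each $U$ there is an admissible $U'$ with $m'\in m+\Sigma$. So $\eta$ is thin for $S$, for every admissible $U$.

Now choose in the opposite order. Fix an admissible $U'$, and then an admissible $U$ with $m\in m'+\Sigma'$. By Lemma \ref{lem:key} with the shifts exchanged, $\eta$ and $\eta'$ are thin for $T$. Put $\theta=A/C$. By \eqref{eq:marker}, $\theta\ge1$ and $B/D\ge1$, so
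\[
\theta\le\theta\,B/D=\eta\eta' .
\]
Thus $\theta$ is thin for $T$, while $\eta$ is thin for $S$, and $\eta A=\theta B$. By Lemma \ref{lem:thin}, there is one $k$ for which $X^k\eta$ and $X^k\theta$ are the series of marker sets in $\cL^*$ and $\cL'^*$. Lemma \ref{lem:build} finishes the proof.
\end{proof}

\section{Reconstruction}\label{sec:recon}

Let $\LC(S)$ be the space of bounded functions of finitely many coordinates. The following result, applied to $\Gamma$ and to $\Gamma^{-1}$, shows that (b) implies (c).

\begin{prop}\label{prop:recon}
Let $\Gamma:\cT_p(S)\to\cT_p(T)$ be a linear bijection which preserves pressure. There are words $W,V$ and an injection $q\mapsto q'$ from the periodic orbits of $S$ through $W$ to those of $T$ through $V$, such that $|q'|=|q|$. Moreover, $g(q')=f(q)$ whenever $f\in\LC(S)$, $g\in\LC(T)$ and $\Gamma f=g$.
\end{prop}

We recognize periodic orbits from the order $\succeq$. This is related to the stability of periodic optimal orbits \cite{YH}, and to the recovery of periodic orbits from integral ordered cohomology \cite{BH}. Here no integral structure is given. We extract one from the rate at which pressure decays at zero temperature, a quantity studied for instance in \cite{BLL}.

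Fix a word $W$. Let $\cB_W$ be the Banach space of bounded functions in $\cE_p(S,W)$, with the norm $\|\xi\|=\sup|\xi|+\sum_nn^p\var_n\xi$. It contains $\LC(S)$.

\begin{definition}
A function $d\in\cB_W$ is a {\em gauge} if $d\succeq0$, no constant $\epsilon>0$ satisfies $d\succeq\epsilon$, and for each $\xi\in\cB_W$ there are constants $\ell(\xi)$ and $C>0$ with $Cd\succeq\pm(\xi-\ell(\xi))$.
\end{definition}

The last condition says that, for all periodic orbits $u$ through $W$,
\begin{equation}\label{eq:gauge}
\big|\xi(u)-|u|\ell(\xi)\big|\le C\,d(u).
\end{equation}

\begin{lem}\label{lem:vertex}
A gauge has sum zero on exactly one periodic orbit $q$ through $W$, and $\ell(\xi)=\xi(q)/|q|$ for all $\xi\in\cB_W$.
\end{lem}

\begin{proof}
It suffices to find one such orbit. The formula then follows from \eqref{eq:gauge}, and it determines $q$.

Choose orbits $u_i$ through $W$ with $d(u_i)/|u_i|\to0$. Then $\ell(\xi)=\lim\xi(u_i)/|u_i|$. So $\ell$ is a bounded linear functional, and $\ell(d)=0$. By the uniform boundedness principle, \eqref{eq:gauge} holds with $C=C_0\|\xi\|$.

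For $k\ge|W|$, the {\em $k$-window} of $x\in S_W$ is the smallest block $x[-i,j]$ with $i,j\ge k$ which begins and ends with $W$. The $k$-windows, with their positions, partition $S_W$ into cylinders. On each of them replace $d$ by one of its values, and call the result $d_k$. Then $\var_kd_k=0$, $\sup|d-d_k|\le\var_kd$, and $\var_n(d-d_k)\le2\var_{\max(n,k)}d$. So $\|d-d_k\|\to0$ by dominated convergence. Fix $k$ so large that $d'=d_k-\ell(d_k)$ satisfies $C_0\|d-d'\|\le1/2$. By \eqref{eq:gauge},
\[
d(u)/2\le d'(u)\le2d(u)\quad\text{for all orbits $u$ through $W$}.
\]

Let $\xi_L$ be the indicator of the set of points whose $k$-window has length at most $L$. Since $\var_k\xi_L=0$, the norms $\|\xi_L\|$ are bounded. So for some $i$ we have $|\xi_L(u_i)/|u_i|-\ell(\xi_L)|\le1/2$ for all $L$. For large $L$ we have $\xi_L=1$ on $u_i$, whence $\ell(\xi_L)\ge1/2$. Only finitely many words of length at most $L$ begin and end with $W$. Hence some $k$-window $M$ has $\delta=\ell(1_{[M]})>0$.

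The word $M$ is a junction of depth $k$, so $d'$ is additive on $M$-loops by \eqref{eq:add}. For large $i$, the orbit $u_i$ is a concatenation of at least $\delta|u_i|/2$ first return $M$-loops. At least half of these have length at most $4/\delta$, and there are only finitely many loops of such length. As $d'\succeq0$ and $d'(u_i)/|u_i|\to0$, the sum of $d'$ vanishes on one of them. So does the sum of $d$.
\end{proof}

We say that $d$ is a gauge {\em at $q$}. Now fix any periodic orbit $q$ through $W$, and write $q$ also for a word of length $|q|$ which generates it. For $j\ge|W|$, choose a power $M_j$ of this word which is a junction of depth $j$. Then $q$ is a first return $M_j$-loop. Let $\cZ_j$ be the set of the other first return $M_j$-loops.

An $M_j$-loop $u$ which is not a power of $q$ is a rotation of some $z_1q^{i_1}\cdots z_rq^{i_r}$, with $z_1,\dots,z_r\in\cZ_j$ and exponents $\ge0$. If $\xi(q)=0$ and $\xi$ satisfies \eqref{eq:add} on $M_j$-loops with some constant $\tau$, then
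\begin{equation}\label{eq:defects}
|\xi(u)-\xi(z_1)-\dots-\xi(z_r)|\le2r\tau .
\end{equation}

For $z\in\cZ_j$ put
\[
d^z=2-2|q|\,1_{[qM_j]}-(2|z|-1)\,1_{[zM_j]}\ \in\LC(S).
\]
This function is additive on $M_j$-loops. Its sum is $0$ on $q$, $1$ on $z$, and $2|z'|$ on every other $z'\in\cZ_j$. By \eqref{eq:defects}, each $\xi\in\cB_W$ with $\xi(q)=0$ satisfies $|\xi(u)|\le Cd^z(u)$ on $M_j$-loops. So $d^z$ is a gauge at $q$, by Lemma \ref{lem:order}.

\begin{lem}\label{lem:rate}
Let $d$ be a gauge at $q$. Then
\[
c_j(d)=\min_{z\in\cZ_j}d(z)\quad\text{and}\quad c(d)=-\lim_{t\to\infty}\frac1t\log P(-td)
\]
exist, and $c_j(d)\to c(d)$. If $d$ satisfies \eqref{eq:add} on $M_j$-loops with a constant $\tau<c_j(d)/2$, then $|c(d)-c_j(d)|\le2\tau$.
\end{lem}

\begin{proof}
Apply \eqref{eq:gauge} to the indicator of the set where $x[0,|q|]$ does not occur in $q^\infty$. Its sum is at least $1$ on every orbit other than $q$. So $d(z)\ge\epsilon>0$ on $\cZ_j$, with $\epsilon$ independent of $j$. Next, \eqref{eq:gauge} for $1_{[M_j]}$ gives $|z|/|q|-1\le C_jd(z)$. Together these show that $d(z)\ge\epsilon_j|z|$ on $\cZ_j$ for some $\epsilon_j>0$. In particular the minimum exists.

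Let $\tau$ be as in the statement. Define additive functions on $M_j$-loops by $d^\pm(q)=0$ and $d^\pm(z)=d(z)\pm2\tau$. By \eqref{eq:defects}, $d^-\le d\le d^+$ on $M_j$-loops. So $P(-td)$ lies between the growth rates of the partition functions of $-td^\pm$, which are
\[
P^\pm(t)=\inf\Big\{s:\ \sum_{z\in\cZ_j}e^{-td^\pm(z)-s|z|}<1-e^{-s|q|}\Big\}.
\]
The numbers $d^\pm(z)$ are bounded below by a positive multiple of $|z|$, and the entropy is finite. So the sum is $\asymp e^{-t(c_j(d)\pm2\tau)}$ for large $t$, uniformly in $0\le s\le1$. Hence $P^\pm(t)\asymp e^{-t(c_j(d)\pm2\tau)}$, and all limit points of $-t^{-1}\log P(-td)$ lie within $2\tau$ of $c_j(d)$. For large $j$ we may take $\tau=\tau_j(d)$, which tends to $0$. The lemma follows.
\end{proof}

Let $d$ be a gauge at $q$, and let $\xi\in\cB_W$ satisfy $\xi(q)=0$. By \eqref{eq:gauge}, $d+s\xi$ is a gauge at $q$ for small $|s|$. The function $s\mapsto c(d+s\xi)=\lim_jc_j(d+s\xi)$ is concave. Let $\partial(d,\xi)$ be its right derivative at $0$. This number is defined by the pressure and the linear structure alone.

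\begin{lem}\label{lem:integer}
For $\xi\in\cB_W$ with $\xi(q)=0$, the following are equivalent:
\begin{enumerate}
\item $\xi(u)\in\Z$ for every periodic orbit $u$ through $W$;
\item $\partial(d,\xi)\in\Z$ for every gauge $d$ at $q$;
\item $\partial(d,\xi)\in\Z$ for every gauge $d\in\LC(S)$ at $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Under (1), each function $s\mapsto c_j(d+s\xi)$ is concave and piecewise linear, with integer slopes. When concave functions converge, their slopes converge at each point where the limit is differentiable. So the derivative of $c(d+s\xi)$ is an integer wherever it exists. Letting $s\downarrow0$ gives (2), which contains (3).

Assume (3), and let $z\in\cZ_j$. For small $|s|$ we have $c_j(d^z+s\xi)=1+s\xi(z)$. Also $d^z+s\xi$ satisfies \eqref{eq:add} on $M_j$-loops with the constant $|s|\tau_j(\xi)$. By Lemma \ref{lem:rate},
\[
|c(d^z+s\xi)-1-s\xi(z)|\le2|s|\tau_j(\xi).
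\]
So $\xi(z)$ is within $2\tau_j(\xi)$ of the integer $\partial(d^z,\xi)$.

Let $u\ne q$ be an orbit through $W$, written as a word. For large $j$, the word $M_j$ does not occur in $u^\infty$. Hence $\cZ_j$ has elements containing arbitrarily high powers of $u$. Choose $z\in\cZ_j$ containing a power $u^i$ which is a junction of depth $j$ and has length at least $2|M_j|$. Replacing it by $u^{i+1}$ gives another $z'\in\cZ_j$. By \eqref{eq:add} at the junction $u^i$, we have $|\xi(z')-\xi(z)-\xi(u)|\le2\tau_j(\xi)$. Thus $\xi(u)$ is within $6\tau_j(\xi)$ of an integer. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of \ref{prop:recon}]
By Lemma \ref{lem:order}, $\Gamma$ and $\Gamma^{-1}$ preserve $\succeq$. Also $P(t(\Gamma1-1))=P(0)$ for all real $t$, so $\Gamma1=1$. Therefore $\Gamma$ is an isometry for the norm $\inf\{b:b\succeq\pm\xi\}$ on $\cT_p$, which is at most $\sup|\xi|$.

Let $\cT_W$ be the image of $\cB_W$ in $\cT_p$. We claim that for each $S$-word $W$ there is a $T$-word $V$ with $\Gamma\cT_W\subset\cT_V$. By the isometry property, each subspace
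\[
\{(\xi,\xi')\in\cB_W\times\cB_V:\ \Gamma\xi=\xi'\text{ in }\cT_p(T)\}
\]
is closed. The projections of these countably many Banach spaces cover $\cB_W$. One projection is nonmeagre, so it is all of $\cB_W$ by the open mapping theorem. This proves the claim, which also holds for $\Gamma^{-1}$.

Choose $V$ with $\Gamma\LC(S)\subset\cT_V$, and then $W$ with $\Gamma^{-1}\cT_V\subset\cT_W$. Gauges on $S$ and $T$ will refer to these two words, and periodic sums are computed with representatives in $\cB_W$ and $\cB_V$.

Let $q$ be an orbit through $W$, and let $d\in\LC(S)$ be a gauge at $q$. By the choice of $V$ and $W$, $\Gamma d$ is a gauge on $T$. Lemma \ref{lem:vertex} gives an orbit $q'$ through $V$ such that
\begin{equation}\label{eq:transport}
\frac{\xi(q')}{|q'|}=\frac{(\Gamma^{-1}\xi)(q)}{|q|}\qquad(\xi\in\cT_V).
\end{equation}
Since $\cT_V$ contains $\LC(T)$ and $\Gamma\LC(S)$, this identity shows that $q'$ depends only on $q$ and determines $q$.

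We have seen that $\Gamma$ sends gauges at $q$ in $\LC(S)$ to gauges at $q'$. Conversely, let $d'$ be a gauge at $q'$. Then $Cd'\succeq\Gamma d$ for some $C>0$, so $C\Gamma^{-1}d'\succeq d$. Also $(\Gamma^{-1}d')(q)=0$ by \eqref{eq:transport}. So $\Gamma^{-1}d'$ is a gauge at $q$.

It remains to compare periods. Choose an orbit $q_0\ne q$ through $W$. Let $\xi$ be the indicator of a cylinder containing exactly one point of $q'$ and no point of $q_0'$. By \eqref{eq:transport}, $(\Gamma^{-1}\xi)(q_0)=0$. For every gauge $d\in\LC(S)$ at $q_0$, Lemma \ref{lem:integer} on $T$ gives
\[
\partial(d,\Gamma^{-1}\xi)=\partial(\Gamma d,\xi)\in\Z .
\]
By the same lemma on $S$, the number $(\Gamma^{-1}\xi)(q)=|q|/|q'|$ is an integer.

Next let $\xi$ be the indicator of a cylinder containing exactly one point of $q$ and none of $q_0$. For every gauge $d'$ at $q_0'$ we have $\partial(d',\Gamma\xi)=\partial(\Gamma^{-1}d',\xi)\in\Z$. So $(\Gamma\xi)(q')=|q'|/|q|$ is an integer too. Hence $|q'|=|q|$, and \eqref{eq:transport} gives $g(q')=f(q)$.
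\end{proof}

\section{Examples}\label{sec:ex}

The first example applies condition (c) outside the SPR class. The other two show limits to any strengthening of Theorem \ref{thm:main}.

\begin{example}
Fix $\lambda>1$ and $s>1$. Consider the shifts having a vertex $v$ at which the number $a_n$ of first return loops of length $n$ satisfies $a_n\asymp\lambda^nn^{-s}$ for large $n$, and $\kappa=\sum a_n\lambda^{-n}<1$. Any two of these transient shifts are almost isomorphic.

Indeed, among $k$ first return loops of total length $n$, one has length at least $n/k$. So the number of $v$-loops of length $n$ is at most $C\lambda^nn^{-s}\sum_kk^{s+1}\kappa^{k-1}$. Let $U$ be a marker of length $L$. No orbit through $Uv$ has period less than $L$, and the number with period $n\ge L$ is at most
\[
C'\lambda^{n-L}(n-L+1)^{-s}\le C'L^s\lambda^{-L}\cdot\lambda^nn^{-s}.
\]
For large $L$ this is less than the number of first return loops of length $n$ in the other shift. So (c) holds with $f=g=0$.
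\end{example}

\begin{example}
The invariants proposed in \cite[Section 9]{Bo} amount to the function $t\mapsto P(tf)$ and the group generated by the pairs $(|q|,f(q))$. They do not suffice for countable state shifts, even with exponential return tails for all $t$.

Let $S=\{0,1\}^\Z$ and $f(x)=x_0$. Call a binary word of length $n$ with $k$ ones {\em heavy} if $k^2>n$. Form $T$ by attaching to one vertex a cycle of length $|c|$ for each heavy word $c$ with no heavy proper prefix. Let $g$ read the symbols of $c$ along the edges of this cycle.

An i.i.d.\ sequence in which $1$ has probability $e^t/(1+e^t)$ almost surely has a heavy prefix, and the length of the first one has an exponential tail. Hence $P(tg)=\log(1+e^t)=P(tf)$ for all $t$. The words $11$, $011$, $00111$ show that the group for $T$ is $\Z^2$, as it is for $S$. However, every periodic orbit of $T$ has $g(q)^2>|q|$. Through any word $W$ of $S$ there are orbits $(W10^n)^\infty$ violating this inequality for $f$. So (c) fails.
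\end{example}

\begin{example}\label{ex:flip}
Let $S=T=\{0,1,2\}^\Z$, and let $\Gamma$ be composition with the time reversal $(x_n)\mapsto(x_{-n})$. This is a linear bijection of $\cT_p(S)$ which preserves pressure. By Baire's theorem there is a H\"older function $f$ with distinct sums on distinct periodic orbits. The pair $f$, $g=\Gamma f$ satisfies (b) and (c). We show that it does not satisfy (a).

If $\gamma f\approx g$, then $\gamma$ sends each periodic orbit through some word $M$ to its reversal. By Lemma \ref{lem:decode}, we may choose $M$ so that $\gamma$ acts on the orbits of $M$-loops by a length preserving homomorphism $u\mapsto\hat u$. For $a=0,1,2$ put $u_a=Ma^{n-|M|}$. Then $\hat u_a$ is a rotation of the reversal of $u_a$, so it has at most $|M|$ symbols other than $a$. Also $\hat u_0\hat u_1\hat u_2$ is a rotation of the reversal of $u_0u_1u_2$. Hence $0^n1^n2^n$ differs from some rotation of $2^n1^n0^n$ in at most $6|M|$ places. But it differs from every such rotation in exactly $2n$ places, a contradiction for large $n$.
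\end{example}

\end{document}
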